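# Spectral gaps, generalized decoding, and optimal noise tolerance in spherical code quantum key distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Security proofs for quantum key distribution with equiangular spherical codes have relied on the symmetry group of each code, and cover only a few codes in two and three dimensions. We show that no symmetry is needed. For any signal ensemble that forms a tight frame, security follows from the observed fidelity and one eigenvalue of the noiseless transition matrix. Applied to a code of $n$ states in dimension $d$, this proves security against general attacks in every dimension. For a receiver who measures the code itself, we determine the optimal key rate over the depolarizing channel to leading order in $d$. We also locate the threshold visibility. It lies within a factor $1.62$ of the intercept-resend limit for every code, approaches that limit when $n=o(d^2)$, and equals it when $n=d^2$. For the five codes studied by Renes and Grassl, the tolerable depolarizing rate rises from 15–18% to 25–75%.

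## I. INTRODUCTION

In prepare and measure quantum key distribution (QKD), Alice sends quantum states to Bob, who measures each one on arrival [1]. Everything that follows is classical: they decode their records into a raw key and distill a secret from it by public discussion. Once the signals and the measurement are chosen, two questions remain. How much noise can be tolerated, and how much key can be made below that limit?

Renes proposed equiangular spherical codes as signal sets in any dimension [2,3]. He considered a *confirmation* receiver, who measures the code itself, and an *exclusion* receiver, whose outcomes rule out some of the signals. His analysis was confined to intercept-resend attacks. Unconditional security was then proved for the trine [4]. Renes and Grassl [5] went further by showing that a symmetric decoding creates a simple effective channel, and they obtained thresholds for the qubit tetrahedron and four qutrit codes. For the tetrahedron with the exclusion receiver, Englert *et al.* reached a depolarizing rate of 38.9% using two-way decoding [6]. Later methods exploit symmetry more generally [7] or compute rates numerically for one protocol at a time [8].

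More is known for protocols built from orthogonal bases. Repetition codes let the six-state protocol tolerate a 27.6% error rate, which is a depolarizing rate of 55.3% [9–11]. This value has recently been proved optimal for classical processing of the sifted bits [12–14]. Shi *et al.* showed that the entanglement limit can be reached if both parties perform quantum parity checks [14].

The obstacle to a comparable theory of spherical codes is the role of symmetry. The method of Ref. [5] needs a large automorphism group, and it weakens when the group is small, as for the seven-element qutrit code. It also gives no indication of how far its thresholds are from optimal.

In this paper we replace the group by a single eigenvalue. To state the outcome, let the channel be $\varrho\mapsto v\varrho+(1-v)\mathbb 1/d$. Let $R(v)$ be the best key rate per signal with the confirmation receiver, and let $v_*$ be the infimum of the visibilities at which it is positive. Put

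$$g=\frac{d-1}{n-1},\qquad \lambda=\frac{v-g}{1-g},\qquad \varphi=\frac{1+\sqrt5}{2}.$$

We prove the following against general attacks, *for every equiangular code of $n>d$ states in $\mathbb C^d$*:

$$\frac dn\Big[\lambda\log\frac{d}{\log d}-4\Big]\le R(v)\le\frac dn\,\lambda\log d\qquad(g\le v\le1),\tag{1}$$

$$g\le v_*\le\min\Big\{\varphi g,\;g+\frac{1-g}{\sqrt n}\Big\},\tag{2}$$

$$v_*=g=\frac1{d+1}\qquad\text{if }n=d^2.\tag{3}$$

Logarithms are to base 2. The converse bounds hold for all classical processing. The security proofs use only the observed fidelity, so they do not assume that the channel is depolarizing.

Section II describes the protocols. Section III finds the effective channel of an arbitrary tight frame. Sections IV and V treat single-letter and block decoding. Section VI specializes to spherical codes, proves Eqs. (1)–(3), and compares the thresholds with those of Ref. [5]. Section VII discusses what remains open. The Appendix treats the exclusion receivers of Ref. [5].

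## II. PREPARE AND MEASURE PROTOCOLS

Alice chooses uniformly among $n>d\ge2$ unit vectors $|\xi_j\rangle\in\mathbb C^d$, with projectors $\Pi_j$. The ensemble is assumed to be a tight frame, or *oblivious* in the terminology of Ref. [5]:

$$\sum_j\Pi_j=\nu\mathbb 1,\qquad \nu=n/d.$$

Bob measures $\{\Pi_k/\nu\}$. Both devices are trusted and act on $\mathbb C^d$, and both parties have private randomness.

Without noise, signal $j$ gives outcome $k$ with probability

$$W_{jk}=|\langle\xi_j|\xi_k\rangle|^2/\nu .$$

The matrix $W$ is doubly stochastic and has trace $d$. It is positive semidefinite, being a Gram matrix of the $\Pi_j$. For a general ensemble we define $g$ to be its second largest eigenvalue, and we assume $g<1$.

The eigenvalues other than the leading 1 sum to $d-1$, so $g\ge(d-1)/(n-1)$. Equality holds exactly when all off-diagonal entries of $W$ agree, that is, for an equiangular code. In that case $W$ is invertible, so the $\Pi_j$ are linearly independent and $n\le d^2$.

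Alice and Bob estimate the joint distribution $p_{jk}$ of signals and outcomes from a random sample. We define $f$, $v$ and $\lambda$ from it by

$$\sum_jp_{jj}=\frac f\nu,\qquad f=v+\frac{1-v}{d},\qquad \lambda=\frac{v-g}{1-g}.$$

Thus $f$ is the average fidelity of the received signals. For a depolarizing channel, $v$ is the visibility and $p=1-v$ is the depolarizing rate.

Alice's preparation is equivalent to measuring $\{\Pi_j^*/\nu\}$ on half of $|\Phi\rangle=d^{-1/2}\sum_m|m\rangle|m\rangle$. Here $*$ denotes complex conjugation in the standard basis. Write $|jk\rangle=|\xi_j^*\rangle|\xi_k\rangle$. Let $\Gamma$ be the compact set of bipartite states $\rho$ that reproduce the data,

$$p_{jk}=\langle jk|\rho|jk\rangle/\nu^2 .$$

We use the following standard reduction of general attacks to collective ones [15, Sec. 6.5; 16]. Suppose that the records are randomly permuted and split into blocks of fixed length $\ell$. Suppose that each block is processed, using public messages, into letters $X$ and $Y$, and is kept with probability $P_{\rm acc}$. Then error correction and privacy amplification achieve the asymptotic rate

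$$R\ge\frac{P_{\rm acc}}{\ell}\Big[\min_{\rho\in\Gamma}H(X|E)-H(X|Y)\Big].\tag{4}$$

The entropies refer to kept blocks. Eve's system $E$ contains the messages and a purification $|\Psi\rangle$ of each copy of $\rho$. Both $P_{\rm acc}$ and $H(X|Y)$ are fixed by $p_{jk}$.

## III. EFFECTIVE CHANNELS

Instead of averaging over a group, we average over all labels. Tightness of the frame gives

$$\sum_j|jj\rangle=\nu\sqrt d\,|\Phi\rangle,\qquad\sum_{j,k}|jk\rangle\langle jk|=\nu^2\mathbb 1 .$$

Let $F=\langle\Phi|\rho|\Phi\rangle$. Take the expectation value of $\rho$ in the first vector and the trace of $\rho$ against the second operator, and separate the terms with $j=k$. This yields

$$
\begin{aligned}
d\,\operatorname*{avg}_{j}\,\langle jj|\rho|jj\rangle&=f,\\
d\,\operatorname*{avg}_{j\ne k}\,\langle jk|\rho|jk\rangle&=\frac{\nu-f}{n-1}=:e,\\
d\,\operatorname*{avg}_{j\ne k}\,\langle jj|\rho|kk\rangle&=\frac{nF-f}{n-1}=:\kappa .
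\end{aligned}\tag{5}
$$

These are the weight of an agreement, the weight of an error, and the coherence between two agreements. They are the only parameters of the effective channel that we need. The Cauchy–Schwarz inequality gives $|\kappa|\le f$.

Only $\kappa$ is not observed. To bound it we borrow an argument from the verification of entangled states [17]. The operator $\Omega=\nu^{-1}\sum_j|jj\rangle\langle jj|$ satisfies $\operatorname{Tr}\rho\Omega=f$ and $\Omega|\Phi\rangle=|\Phi\rangle$. Since $\langle jj|kk\rangle/\nu=W_{jk}$, it has the same nonzero spectrum as $W$. Therefore

$$\Omega\le|\Phi\rangle\langle\Phi|+g\big(\mathbb 1-|\Phi\rangle\langle\Phi|\big),\qquad F\ge\frac{f-g}{1-g}=\lambda+\frac{1-\lambda}{d}.\tag{6}$$

Set $s^2=n(d-1)/[d(n-1)]$. Substituting in Eq. (5) gives

$$f=e+s^2v,\qquad e=\frac1d-\frac{s^2v}{n},\qquad\kappa-e=\frac{n}{n-1}\Big(F-\frac1d\Big)\ge s^2\lambda.\tag{7}$$

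Because $f\le1$, we also have $e\ge1-s^2$. Hence, whenever $v\ge g$,

$$e\le1/d,\qquad\kappa\ge\lambda.\tag{8}$$

## IV. SINGLE-LETTER DECODING

Alice announces a uniformly random ordered $r$-tuple $\sigma$ of distinct labels that contains her signal. Bob accepts if it also contains his outcome. Their key letters $a$ and $b$ are the positions of their labels in $\sigma$. This is the sifting of Ref. [2], written in the tuple notation of Ref. [5]. Related subspace methods for orthogonal bases appear in Refs. [18,19].

If there are $N$ tuples in all, the triple $(\sigma,a,b)$ occurs with probability $n\,p_{\sigma(a)\sigma(b)}/(rN)$. By Eq. (5), the letters agree with probability $f/\nu$. They disagree with probability $x/\nu$, where $x=(r-1)e$.

Tell Eve whether the letters agree, and count no secrecy when they do not. Given agreement, $a$ is uniform, and Eve's state is obtained by dephasing the first register of

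$$|E_a\rangle=\sqrt{\frac{d}{fN}}\sum_\sigma|\sigma\rangle\otimes\langle\sigma(a)\sigma(a)|\Psi\rangle .$$

Giving her the pure state can only lower her uncertainty. By Eq. (5), the $|E_a\rangle$ are unit vectors with mutual overlap $\kappa/f$. Their uniform mixture therefore has one eigenvalue

$$q=\frac{f+(r-1)\kappa}{rf}$$

and $r-1$ eigenvalues $(1-q)/(r-1)$. With $h$ the binary entropy, Eve's uncertainty given agreement is at least

$$D_r(q)=\log r-h(q)-(1-q)\log(r-1).$$

Bounding $H(X|Y)$ by Fano's inequality, we obtain from Eq. (4)

$$R\ge\frac1\nu\Big[fD_r(q)-(f+x)\,h\Big(\frac{x}{f+x}\Big)-x\log(r-1)\Big].\tag{9}$$

The function $D_r$ increases for $q\ge1/r$. For $v\ge g$ we may therefore evaluate Eq. (9) at $\kappa=e+s^2\lambda$, which makes it an explicit function of the observed fidelity.

Now take $r=\lceil d/\log d\rceil$, so that $2\le r\le d$. We have $D_r(q)\ge q\log r-1$ and $fq\ge\kappa\ge\lambda$, so the first term in the bracket is at least $\lambda\log r-1$. Equation (8) gives $x\le1/\log d\le1$. The two subtracted terms are thus at most 2 and 1, respectively. We conclude that *every oblivious ensemble achieves, for $v\ge g$,*

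$$R\ge\frac dn\Big[\lambda\log\frac d{\log d}-4\Big].\tag{10}$$

## V. BLOCK DECODING

### A. Repetition

Consider a binary decoding of a group of $L$ signals. A public random label $\sigma$ is drawn independently of the data. Each party then maps its record, possibly at random, to 0, 1 or "discard."

For each $\sigma$, the outputs 0 and 1 are described by positive operators, which we decompose as

$$A_a=\sum_\mu|\alpha_{a\mu}\rangle\langle\alpha_{a\mu}|,\qquad B_b=\sum_\mu|\beta_{b\mu}\rangle\langle\beta_{b\mu}| .$$

Any decomposition is allowed, and some vectors may be zero. Let $P_=$ and $P_{\ne}$ be the probabilities that both parties output a bit and that the bits agree or disagree. Define

$$C_A=\sum_\mu|\alpha_{1\mu}\rangle\langle\alpha_{0\mu}|,\qquad C_B=\sum_\mu|\beta_{1\mu}\rangle\langle\beta_{0\mu}|,$$

$$K=2\operatorname*{avg}_\sigma\operatorname{Re}\operatorname{Tr}\big[\rho^{\otimes L}(C_A\otimes C_B)\big].$$

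*The key rate is positive if every $\rho\in\Gamma$ satisfies*

$$K>\sqrt{P_=P_{\ne}}.\tag{11}$$

This is a form of the known fidelity criterion for advantage distillation [11,20]. We derive it here for completeness.

When both parties output $a$, Eve's unnormalized state is purified by

$$|G_a\rangle=\sum_{\sigma,\mu,\mu'}\sqrt{\Pr(\sigma)}\,|\sigma,\sigma,\mu,\mu'\rangle\otimes\langle\alpha_{a\mu}\beta_{a\mu'}|\Psi^{\otimes L}\rangle .$$

These vectors obey $\|G_0\|^2+\|G_1\|^2=P_=$ and $2\operatorname{Re}\langle G_1|G_0\rangle=K$.

Following Maurer [21], Alice takes $M$ groups, picks a random bit $c$, and announces $a_i\oplus c$ for each group $i$. The block is kept if no group was discarded and Bob infers the same value of $c$ from every group. Put $\theta=P_{\ne}/P_=$. His error probability is then $\varepsilon_M=\theta^M/(1+\theta^M)$.

Given that he is right, $c$ is uniform, and Eve's state can be produced from $|T_c\rangle^{\otimes M}$, where

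$$|T_c\rangle=P_=^{-1/2}\sum_{m=0,1}|m\rangle|G_{m\oplus c}\rangle,\qquad\langle T_1|T_0\rangle=\frac K{P_=}=:\gamma .$$

Her uncertainty in that case is at least $1-h\big(\tfrac{1+\gamma^M}2\big)\ge\gamma^{2M}/(2\ln2)$. Hence

$$H(X|E)-H(X|Y)\ge(1-\varepsilon_M)\frac{\gamma^{2M}}{2\ln2}-h(\varepsilon_M).$$

The data fix $\theta$. By Eq. (11) and compactness, $\theta<\min_\Gamma\gamma^2\le1$. Since $h(\varepsilon_M)=O(M\theta^M)$, one finite $M$ makes the right side positive on all of $\Gamma$. Equation (4) then proves the claim.

### B. Pairs of signals

Take $L=1$, and let $\sigma=(j,k)$ be a uniformly random ordered pair of distinct labels. Each party maps $j$ to 0 and $k$ to 1, and discards everything else. By Eq. (5), $(P_=,P_{\ne},K)$ is proportional to $(f,e,\kappa)$. Condition (11) thus reads $\kappa>\sqrt{fe}$.

For $\lambda>0$, Eq. (7) shows that this holds whenever $(e+s^2\lambda)^2>e(e+s^2v)$. Using $v=g+(1-g)\lambda$, the condition becomes

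$$s^2\lambda^2>e\,[\,g-(1+g)\lambda\,].\tag{12}$$

Since $e\le1/d$, it is enough that

$$ds^2\lambda^2+(1+g)\lambda>g.\tag{13}$$

As $ds^2>d-1$, *every oblivious ensemble yields key once $\lambda\ge\sqrt{g/(d-1)}$.*

### C. Informationally complete ensembles

By Eq. (7), $F>1/d$ is equivalent to $\kappa>e$, whereas pair decoding needs $\kappa>\sqrt{fe}$. We now close this gap when the $\Pi_j$ span all Hermitian operators.

The idea is to imitate a measurement of superpositions of two signal strings, much as the quantum parity checks of Ref. [14] measure such superpositions. An unbalanced superposition can be imitated classically, at the price of a small background that carries no information about the key.

Let $\sigma$ consist of $L$ independent, uniformly random ordered pairs $(j_i,k_i)$ of distinct labels. For $\delta>0$ put

$$|u\rangle=\bigotimes_i|\xi_{j_i}\rangle,\qquad|w\rangle=\bigotimes_i|\xi_{k_i}\rangle,\qquad|\psi_\pm\rangle=|u\rangle\pm\delta|w\rangle .$$

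For a string $\mathbf y$ of $L$ labels, write $\Pi_{\mathbf y}=\bigotimes_i\Pi_{y_i}$. These operators span the Hermitian operators on $L$ systems. There are therefore real coefficients $\chi_\sigma(\mathbf y)$ with

$$|u\rangle\langle w|+|w\rangle\langle u|=\sum_{\mathbf y}\chi_\sigma(\mathbf y)\,\Pi_{\mathbf y}.$$

Set $t=\delta\,\nu^L\max_{\sigma,\mathbf y}|\chi_\sigma(\mathbf y)|$. A party whose record is $\mathbf y$ outputs $\pm$ with probability

$$z\Big\{\nu^L\big[\,1_{\mathbf y=\mathbf j}+\delta^2\,1_{\mathbf y=\mathbf k}\pm\delta\chi_\sigma(\mathbf y)\big]+t\Big\}.$$

The choice of $t$ makes these numbers nonnegative. We fix $z>0$ small enough that their sum is always at most 1, and the group is discarded otherwise. This purely classical rule realizes the operators

$$B_\pm=z\big(|\psi_\pm\rangle\langle\psi_\pm|+t\mathbb 1\big),\qquad A_\pm=B_\pm^* .$$

Identify $+$ with 0 and $-$ with 1, and decompose $t\mathbb 1$ in the same way for both outputs. Then $C_B=z(|\psi_-\rangle\langle\psi_+|+t\mathbb 1)$ and $C_A=C_B^*$.

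Introduce the operators

$$V=|w\rangle\langle w|,\qquad U=|u\rangle\langle u|+\delta^2V+t\mathbb 1,\qquad Z=|u\rangle\langle w|-|w\rangle\langle u| .$$

In these terms $B_++B_-=2zU$ and $C_B=z(U-2\delta^2V+\delta Z)$. Abbreviate

$$\langle\!\langle S,T\rangle\!\rangle=d^L\operatorname*{avg}_\sigma\operatorname{Tr}\big[\rho^{\otimes L}(S^*\otimes T)\big].$$

The pairs $(j_i,k_i)$ are independent, so the averages factorize over positions. Equation (5) and $\operatorname{avg}_k\Pi_k=\mathbb 1/d$ give

$$\langle\!\langle V,V\rangle\!\rangle=f^L,\qquad\langle\!\langle U,V\rangle\!\rangle=\langle\!\langle V,U\rangle\!\rangle=e^L+\delta^2f^L+t,\qquad\langle\!\langle Z,Z\rangle\!\rangle=2\kappa^L-2\tilde e^{\,L}.$$

Here $\tilde e=d\operatorname{avg}_{j\ne k}\langle jk|\rho|kj\rangle$ is real, and $|\tilde e|\le e$ by the Cauchy–Schwarz inequality.

We have $P_=+P_{\ne}=4z^2d^{-L}\langle\!\langle U,U\rangle\!\rangle$. Since $Z$ is anti-Hermitian, the terms linear in $Z$ are imaginary and drop out of $K$. Consequently

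$$
\begin{aligned}
2K-P_=-P_{\ne}&=\frac{4z^2\delta^2}{d^L}\Big[\langle\!\langle Z,Z\rangle\!\rangle-4\langle\!\langle U,V\rangle\!\rangle+4\delta^2\langle\!\langle V,V\rangle\!\rangle\Big]\\
&\ge\frac{8z^2\delta^2}{d^L}\big[\kappa^L-3e^L-2t\big].
\end{aligned}\tag{14}
$$

Suppose that $F>1/d$ throughout $\Gamma$, so that $\min_\Gamma\kappa>e$. First choose $L$ such that $(\min_\Gamma\kappa)^L>3e^L$. Then choose $\delta$, and with it $t$, small enough that Eq. (14) is positive. It follows that $K>(P_=+P_{\ne})/2\ge\sqrt{P_=P_{\ne}}$, which is Eq. (11).

For these ensembles the data determine $\rho$. Thus *every informationally complete oblivious ensemble yields key on every channel with entanglement fidelity $F>1/d$.* By Eq. (6), observing $v>g$ is already sufficient.

## VI. SECURITY OF SPHERICAL CODE QKD PROTOCOLS IN EVERY DIMENSION

For an equiangular code we have $g=(d-1)/(n-1)$ and $s^2=\nu g$. Distinct signals satisfy $|\langle\xi_j|\xi_k\rangle|^2=1-s^2=(1-g)/d$.

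### A. Upper bounds

Consider the intercept-resend attack of Ref. [2], in which Eve measures the code and resends the state she finds. It maps

$$\Pi_j\mapsto\sum_kW_{jk}\Pi_k=g\,\Pi_j+(1-g)\,\mathbb 1/d .$$

On the signals this is exactly the depolarizing channel of visibility $g$. Eve obtains any smaller visibility by sometimes resending the maximally mixed state. Hence no key exists for $v\le g$, whatever Bob measures [22].

For $v>g$, Eve lets each signal pass with probability $\lambda$ and intercepts it otherwise. This reproduces the visibility $\lambda+(1-\lambda)g=v$.

The key rate under arbitrary public discussion is at most the mutual information of Alice and Bob conditioned on Eve's record [21,23]. Intercepted signals contribute nothing to it. Therefore

$$R\le\lambda\sum_kW_{jk}\log(nW_{jk})=\lambda\Big[\frac{\log d}\nu+\Big(1-\frac1\nu\Big)\log(1-g)\Big]\le\frac dn\,\lambda\log d .$$

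Together with Eq. (10), this proves Eq. (1). For fixed $\lambda>0$, the ratio of its two bounds tends to 1 as $d\to\infty$, uniformly in $n$. Single-letter decoding is thus optimal to leading order.

### B. Thresholds

For an equiangular code, condition (13) reads

$$ng\lambda^2+(1+g)\lambda>g .$$

It plainly holds for $\lambda\ge1/\sqrt n$.

Next write $v=(1+y)g$, so that $\lambda=yg/(1-g)$. Since $n\le d^2$, we have $g/(1-g)=(d-1)/(n-d)\ge d/n$. After division by $g$, the left side therefore exceeds $(d^2/n)y^2+y\ge y^2+y$. This is at least 1 for $y\ge\varphi-1$, which completes the proof of Eq. (2).

The same estimate gives

$$1\le v_*/g\le1+\sqrt n/d .$$

The threshold is therefore asymptotically the intercept-resend limit along any family of codes with $n=o(d^2)$.

If $n=d^2$, the code is informationally complete, and Sec. V C gives key for every $v>g$. This proves Eq. (3).

The threshold in Eq. (3) does not depend on the existence of $d^2$ equiangular states. The Weyl–Heisenberg orbit of a generic vector is an informationally complete oblivious ensemble in every dimension [24]. For the depolarizing channel, $F>1/d$ is equivalent to $v>1/(d+1)$, and the channel is entanglement breaking otherwise [25]. Such an ensemble therefore has the same exact threshold.

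### C. Qubit and qutrit codes

For the qutrit codes with $n=4,6,7$, insert $F=(f-g)/(1-g)$ into the condition $\kappa>\sqrt{fe}$. Key can be made when $f$ exceeds the larger root of, respectively,

$$31f^2-45f+16,\qquad43f^2-41f+8,\qquad55f^2-46f+7 .$$

These roots are $(45+\sqrt{41})/62$, $(41+\sqrt{305})/86$ and $7/11$, and the depolarizing rate is $p=\frac32(1-f)$. The codes $(n,d)=(4,2)$ and $(9,3)$ are covered by Eq. (3). Table I collects the results.

| Code $(n,d)$ | Renes and Grassl [5] | Their receiver, with repetition (Appendix) | Confirmation receiver (Sec. V) | Upper limit $1-g$ |
|---|---|---|---|---|
| (4,2) | 16.7% | 38.9% (also in [6]) | **2/3** | 2/3 |
| (4,3) | 17.8% | 21.9% | **25.6%** | 1/3 |
| (6,3) | 17.5% | 34.6% | **48.0%** | 3/5 |
| (7,3) | 15.5% | 37.6% | **54.5%** | 2/3 |
| (9,3) | 16.6% | 41.3% | **3/4** | 3/4 |

*Table I. Tolerable depolarizing rates $p$. The qutrit error-rate thresholds of Ref. [5] are converted to $p$ using Eq. (A4).*

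The qutrit thresholds now increase with $n$, and the seven-element code is no longer penalized for its small group. The tetrahedron exceeds the six-state value of 55.3%. This does not conflict with Refs. [12–14], whose converse concerns bits already sifted into known bases.

## VII. DISCUSSION AND CONCLUSION

The security of a tight-frame protocol is controlled by the second eigenvalue of its noiseless transition matrix. Equiangular codes minimize this eigenvalue for given $n$ and $d$. For them it is also the visibility produced by intercepting and resending, which is why the lower and upper bounds nearly meet.

Our results are asymptotic in the number of signals and assume trusted $d$-level devices. The block decodings establish thresholds, but their rates are very small near those thresholds. The gains in Table I come from two-way block decoding. We do not claim better thresholds for the five protocols under the one-way distillation used in Ref. [5].

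Two questions remain. For $n<d^2$, we do not know whether classical processing attains $v_*=g$ exactly, since the expansion used in Sec. V C is then unavailable. It is also open whether the $\log\log d$ term in Eq. (1) can be removed.

## APPENDIX: EXCLUSION RECEIVERS

Let $P_{kl}$ be the projector onto the span of $\xi_k$ and $\xi_l$. In Ref. [5], Bob's measurement operators are proportional to $\mathbb 1-\Pi_k$ for the tetrahedron, and to $\mathbb 1-P_{kl}$ for qutrits. From $P_{kl}=\Pi_k+(\mathbb 1-\Pi_k)\Pi_l(\mathbb 1-\Pi_k)/s^2$ we obtain

$$\sum_{l\ne k}P_{kl}=(n-1)\Big[\Pi_k+\frac{\mathbb 1-\Pi_k}{d-1}\Big].\tag{A1}$$

Let $\sigma=(j,k)$, with Alice decoding as in Sec. V B. Bob outputs 0 if his outcome excludes $k$ but not $j$, and 1 in the opposite case. He announces only whether he succeeded. By Eq. (A1), up to a common factor,

$$B_b=|\eta_b\rangle\langle\eta_b|+\omega(\mathbb 1-P_{jk}),$$

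$$|\eta_0\rangle=(\mathbb 1-\Pi_k)|\xi_j\rangle/s,\qquad|\eta_1\rangle=(\mathbb 1-\Pi_j)|\xi_k\rangle/s .$$

For qutrits $\omega=(n-3)/(n-1)$, and for qubits the second term of $B_b$ vanishes. By padding the decompositions with zero vectors, we may take $C_B=|\eta_1\rangle\langle\eta_0|$.

Write $\rho=\sum_E(\mathbb 1\otimes E)|\Phi\rangle\langle\Phi|(\mathbb 1\otimes E)^\dagger$, where $\sum_E\operatorname{Tr}E^\dagger E=d$. Every sum below includes the sum over $E$. We also drop a factor common to $P_=$, $P_{\ne}$ and $K$. Put

$$Q=\sum_j\|(\mathbb 1-\Pi_j)E\xi_j\|^2=n(1-f).$$

By Eq. (A1), the term $\omega(\mathbb 1-P_{jk})$ contributes $\Lambda=2\omega(n-1)(d-2)Q/(d-1)$ to each of $P_=$ and $P_{\ne}$. Using $|\eta_1\rangle\langle\eta_1|=P_{jk}-\Pi_j$ and $B_0-B_1=\Pi_j-\Pi_k$, we find

$$P_{\ne}=\frac{2(n-1)Q}{d-1}+\Lambda,\qquad P_=-P_{\ne}=2n(nf-\nu).\tag{A2}$$

The error rate therefore determines $f$. Moreover,

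$$P_=-K=\Lambda+\sum_{j\ne k}\big|\langle\eta_0|E|\xi_j\rangle-\langle\eta_1|E|\xi_k\rangle\big|^2=\Lambda+\frac1{s^2}\sum_{j,k}\big|\operatorname{Tr}(\Pi_j-\Pi_k)E-\operatorname{Tr}[\Pi_j,\Pi_k]E\big|^2 .$$

The cross terms vanish because $\sum_k[\Pi_j,\Pi_k]=0$. By Eq. (6), the first square sums to

$$2n^2(f-F)\le\frac{2ngQ}{1-g}.$$

For the second square, Eq. (6) implies $\sum_j|\operatorname{Tr}\Pi_jS|^2\le s^2\operatorname{Tr}S^\dagger S$ for every traceless $S$. Apply this to $S=[\Pi_k,E]$, whose squared norms sum to $2Q$. The result is

$$P_=-K\le\Lambda+2Q\Big(1+\frac d{1-g}\Big).\tag{A3}$$

For qutrits, $Q=2np/3$. In units of $4n/3$, Eqs. (A2) and (A3) become

$$P_==n-2p,\qquad P_{\ne}=(n-2)p,\qquad K\ge n-2p-\frac{(n-1)(n+3)}{2(n-3)}\,p .$$

The error rate of the decoded key is thus

$$\varepsilon=\frac{(n-2)p}{n+(n-4)p}.\tag{A4}$$

For $n=4,6,7,9$, condition (11) holds when $p$ is below the smaller root of, respectively,

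$$641p^2-432p+64,\qquad131p^2-184p+48,\qquad401p^2-672p+196,\qquad38p^2-81p+27 .$$

For the tetrahedron, $(P_=,P_{\ne})$ is proportional to $(4-p,\,3p)$, and $K\ge4-5p$ in the same units. This gives $p<(13-\sqrt{57})/14\approx0.3893$, in agreement with Ref. [6]. These five values form the third column of Table I.
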